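\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\cl}{\operatorname{cl}}

\newcommand{\Cr}[2]{%
\draw (#1,#2) .. controls +(.5,0) and +(-.5,0) .. (#1+1,#2+1);
\draw[white,line width=4pt] (#1,#2+1) .. controls +(.5,0) and +(-.5,0) .. (#1+1,#2);
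\draw (#1,#2+1) .. controls +(.5,0) and +(-.5,0) .. (#1+1,#2);}
\newcommand{\Fl}[2]{\foreach \y in {#2} {\draw (#1,\y)--(#1+1,\y);}}
\newcommand{\Bx}[3]{\draw[fill=white] (#1,.5) rectangle (#2,3.5);
\path (#1,2)--(#2,2) node[midway]{#3};}

\begin{document}

\title{The petal number of every torus knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The petal number $p(K)$ is the least number of loops in a projection of the knot $K$
that has one multi-crossing and no nested loops.
For the torus knot $T_{n,s}$ with $2\le n<s$, Lee and Lee, and independently Nie,
proved the bound $p(T_{n,s})\le 2s-2\lfloor \frac sn\rfloor+1$ conjectured by Kim, No and Yoo,
and deduced that $p(T_{n,s})=2s-1$ for $s<2n$.

In this paper, we determine the petal number of all torus knots:
if $s=2nj+r$ with $0<r<2n$, then $p(T_{n,s})=2nj+2\max\{n,r\}-1$.
In particular, the earlier bound is attained only when $n=2$ or $s\le 2n+1$.
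The lower bound comes from rotation numbers of Legendrian knots,
and the upper bound from an explicit construction.

\medskip\noindent
{\em Keywords\/}: petal number, torus knot, Legendrian knot, braid group\\
{\em MSC2020\/}: 57K10, 57K33, 20F36
\end{abstract}

\maketitle

\section{Introduction}

A \emph{multi-crossing} of a knot projection is a point through which several strands pass,
each in its own direction and at its own height.
A \emph{petal diagram} is a projection whose only singular point is one multi-crossing
and whose loops are not nested.
Adams et al.~\cite{ACD+15} introduced these diagrams and showed that they exist for all knots.
The least number of loops in a petal diagram of $K$ is the \emph{petal number} $p(K)$.
It does not change under taking the mirror image.

For a nontrivial knot, the number $p$ of loops is always odd.
The diagram is recorded by its \emph{petal permutation}, which lists the heights $1,\ldots,p$
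of the strands in the order of their directions at the multi-crossing.

\subsection{Petal number of torus knots}
Throughout the paper, $n$ and $s$ are relatively prime integers with $2\le n<s$,
and $T_{n,s}$ is the positive torus knot of type $(n,s)$.

The value of $p(T_{n,s})$ was found for $s=n+1$ by Adams et al.~\cite{ACD+15}
and for $s=n+2$ by H.~J.~Lee and Jin~\cite{LJ21}.
Kim, No and Yoo~\cite{KNY22} obtained the inequality $(*)$ below for $s\equiv\pm1\bmod n$
and conjectured it in general.
Their conjecture was settled by E.-K.~Lee and S.-J.~Lee and, independently, by Nie.

\begin{theorem}[\cite{LL23,Nie23}]\label{T:old}
For all $n$ and $s$,
$$
p(T_{n,s})\le 2s-2\left\lfloor\frac sn\right\rfloor+1. \leqno(*)
$$
If $s<2n$, then $p(T_{n,s})=2s-1$.
\end{theorem}

Two lower bounds are known.
The petal number is at least the arc index~\cite{ACD+15},
which is $n+s$ for $T_{n,s}$~\cite{Mat06}.
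Kim, No and Yoo~\cite{KNY22} also bounded it in terms of the superbridge index,
which Kuiper~\cite{Kui87} had computed for torus knots. Together these give
$$
p(T_{n,s})\ge n+s\qquad\text{and}\qquad p(T_{n,s})\ge 2\min\{2n,s\}-1 .
$$
One of these bounds meets $(*)$ when $n=2$ or $s\le 2n+1$.
To our knowledge, no other value of $p(T_{n,s})$ has been determined.
For fixed $n\ge3$, the gap between the upper and lower bounds grows linearly in $s$.

\subsection{Our results}
We improve both the upper and the lower bound, and the new bounds agree.

\begin{thmA}[Corollary~\ref{C:A}]
Let $n$ and $s$ be relatively prime integers with $2\le n<s$,
and write $s=2nj+r$ with $j\ge0$ and $0<r<2n$. Then
$$
p(T_{n,s})=2nj+2\max\{n,r\}-1=n+s-1+|r-n|.
$$
\end{thmA}

For fixed $n$, the petal number is therefore $s+O(1)$,
while the right side of $(*)$ is $2(1-\frac1n)s+O(1)$.
The first values for $n=3$ are as follows.
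$$
\begin{array}{c|ccccccccc}
s&4&5&7&8&10&11&13&14&16\\\hline
\text{right side of }(*)&7&9&11&13&15&17&19&21&23\\
p(T_{3,s})&7&9&11&11&13&15&17&17&19
\end{array}
$$

\begin{thmB}[Corollary~\ref{C:B}]
Equality holds in $(*)$ if and only if $n=2$ or $s\le 2n+1$.
The petal number of $T_{n,s}$ exceeds its arc index by at most $n-2$,
and the two are equal if and only if $s\equiv n\pm1\bmod 2n$.
\end{thmB}

\begin{remark}
For the lower bound we use the two Legendrian knots of a grid diagram,
as Matsuda~\cite{Mat06} did for the arc index.
The additional point is that their rotation numbers differ by one when the grid comes from a petal diagram.
The classification of Etnyre and Honda~\cite{EH01} then gives the bound.

For the upper bound we use the axis method of Adams et al.~\cite{ACD+15}
and a conjugacy theorem of Lee and Lee~\cite{LL23}.
The new step is Proposition~\ref{P:curl}: a curl in a cable of $n$ strands adds two full twists
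and only $2n$ petals, whereas $(*)$ spends $4(n-1)$ petals on two full twists.
The construction also applies to other closed braids (Theorem~\ref{T:upper}).
\end{remark}

\subsection{Notations}
Braids are drawn and read from left to right, and positions are numbered from the bottom.
In the generator $\sigma_i$ of the braid group $B_n$, the strand going down from position $i+1$
to position $i$ is the overstrand; this is a positive crossing.
For $k\le n$ we regard $B_k$ as the subgroup of $B_n$ acting on the lowest $k$ positions.
We write $\alpha\otimes\beta$ for the braid with $\beta$ placed above $\alpha$,
and $1_k$ for the trivial $k$-braid.
Isotopies of tangles fix the boundary.

\section{Petal grid diagrams and Legendrian knots}

In a grid diagram each vertical edge passes over the horizontal edges that it crosses.
We need the following standard conversion; see~\cite{ACD+15} and \cite[Lemma 2.3]{LL23}.

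\begin{lemma}\label{L:grid}
Let $(a_1,\ldots,a_p)$ be a petal permutation of $K$ with $p$ odd, and put $a_{p+i}=a_i$.
Then $K$ has a grid diagram with nodes $P_i=(\lceil i/2\rceil,a_i)$ for $1\le i\le 2p$,
vertical edges $P_{2i-1}P_{2i}$ and horizontal edges $P_iP_{p+i}$ for $1\le i\le p$.
\end{lemma}

We also recall some facts on Legendrian knots in the standard contact $\R^3$; see~\cite{Etn05}.
An oriented Legendrian knot $L$ is given by its front,
in which the strand of smaller slope is the overstrand at each crossing.
If the front has writhe $w$, and $c_\downarrow$ cusps are traversed downward and $c_\uparrow$ upward,
then the Thurston--Bennequin number and the rotation number are
$$
\tb(L)=w-\tfrac12(c_\downarrow+c_\uparrow),\qquad \rot(L)=\tfrac12(c_\downarrow-c_\uparrow).
$$
A stabilization lowers $\tb$ by $1$ and changes $\rot$ by $\pm1$.

\begin{theorem}\label{T:EH}
Let $L$ be an oriented Legendrian knot.
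\begin{enumerate}
\item[(i)] {\rm(Bennequin~\cite{Ben83})}
If $L$ has knot type $T_{n,s}$, then $\tb(L)+|\rot(L)|\le ns-n-s$.
\item[(ii)] {\rm(Etnyre--Honda~\cite[\S4]{EH01}; see also \cite[Theorem 5.7]{Etn05})}
If $L$ has the knot type of the mirror image of $T_{n,s}$,
then $L$ is obtained by zero or more stabilizations from a Legendrian knot with
$$
\tb=-ns\qquad\text{and}\qquad \rot=\pm(s-n-2nk)
$$
for some integer $k$ with $0\le k<\frac{s-n}n$.
\end{enumerate}
\end{theorem}

The fronts in the next proof are the usual ones associated with a grid diagram~\cite{Mat06,NT09},
and the first identity holds for every grid diagram with $p$ horizontal edges.
The second is where the petal structure enters.

\begin{proposition}\label{P:leg}
Suppose that $K$ has a petal diagram with an odd number $p$ of loops.
Then there are oriented Legendrian knots $L$ and $L'$,
representing $K$ and its mirror image respectively, such that
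$$
\tb(L)+\tb(L')=-p\qquad\text{and}\qquad |\rot(L)-\rot(L')|=1.
$$
\end{proposition}

\begin{proof}
Let $G$ be the grid diagram of Lemma~\ref{L:grid}, and let $w$ be its writhe.
Since $p$ is odd, every edge joins a node of odd index to a node of even index.
So we may orient $G$ by directing the vertical edges from odd to even indices
and the horizontal edges from even to odd indices.
Then $P_iP_{p+i}$ points to the right exactly when $i$ is even.
Thus $\frac{p-1}2$ horizontal edges point to the right and $\frac{p+1}2$ point to the left.
For a node $P$, put $\varepsilon(P)=1$ if its horizontal edge points to the right
and $\varepsilon(P)=-1$ otherwise. Each horizontal edge has two nodes, so
\begin{equation}\label{E:eps}
\sum_P\varepsilon(P)=-2.
\end{equation}

Rotate $G$ counterclockwise by $45^\circ$, make the northwest and southeast corners of $G$ into cusps,
and smooth the other corners.
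The vertical edges now have slope $-1$, so the result is the front of a Legendrian knot $L$ of type $K$,
with writhe $w$. A cusp $P$ is traversed upward exactly when $\varepsilon(P)=1$.

Next rotate $G$ clockwise by $45^\circ$, make the northeast and southwest corners of $G$ into cusps,
and smooth the other corners.
This time the horizontal edges have slope $-1$.
Switching all crossings gives the front of a Legendrian knot $L'$ of the mirror type, with writhe $-w$.
A cusp $P$ is traversed downward exactly when $\varepsilon(P)=1$.

Each of the $2p$ nodes is a cusp of exactly one of the two fronts.
Hence $\tb(L)+\tb(L')=-p$, and
$\rot(L')-\rot(L)=\frac12\sum_P\varepsilon(P)=-1$ by~\eqref{E:eps}.
\end{proof}

\section{Braids}

We use the notation of~\cite{LL23}. For $2\le k\le n$, put
$$
D_k=\sigma_{k-1}\cdots\sigma_2\sigma_1,\qquad
E_k=\sigma_1\sigma_2\cdots\sigma_{k-1},\qquad U_k=D_kE_k.
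$$
In $D_k$ one strand goes down from position $k$ to position $1$, over the others.
In $E_k$ one strand goes up from position $1$ to position $k$, under the others.
The positive half twist on $k$ strands is $\Delta_k=D_2\cdots D_k=E_k\cdots E_2$.
We write $\Delta=\Delta_n$ and $\delta=D_n$.
The full twist $\Delta^2=\delta^n$ is central in $B_n$, and $T_{n,s}$ is the closure of $\delta^s$.

The braid relations give
\begin{equation}\label{E:shift}
E_{k+1}\,\alpha=(1_1\otimes\alpha)E_{k+1}\quad\text{and}\quad
\alpha\, D_{k+1}=D_{k+1}(1_1\otimes\alpha)\qquad\text{for }\alpha\in B_k.
\end{equation}
It follows that $U_{k+1}$ commutes with $B_k$, so the pure braids $U_2,\ldots,U_n$ commute with each other.
For $A=\{a_1<\cdots<a_m\}\subset\{2,\ldots,n\}$, put
$$
D(A)=D_{a_1}\cdots D_{a_m},\qquad E(A)=E_{a_m}\cdots E_{a_1},\qquad U(A)=U_{a_1}\cdots U_{a_m}.
$$
Then $U(A)=D(A)E(A)$, by induction on $m$ (see \cite[Lemma 3.9]{LL23}).

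\begin{lemma}\label{L:layers}
Label the strands of the diagram $D(A)E(A)$ by their initial positions.
At each crossing of $D(A)$ the overstrand has the larger label,
and at each crossing of $E(A)$ it has the smaller label.
\end{lemma}

\begin{proof}
The factors before $D_{a_i}$ move only the positions below $a_i$.
So in $D_{a_i}$ the strand $a_i$ passes over the strands $1,\ldots,a_i-1$.
The word $E(A)$ is $D(A)$ read backward, so it retraces the same exchanges of strands.
In $E_{a_i}$ the strand $a_i$ therefore passes under the strands $1,\ldots,a_i-1$.
\end{proof}

\begin{theorem}[Lee--Lee {\cite[Theorem 3.18]{LL23}}]\label{T:LL}
Let $1\le k<n$ be relatively prime to $n$, and let
$A_k=\{\lceil ni/k\rceil: 1\le i\le k-1\}$.
Then $\delta^k$ is conjugate in $B_n$ to $\delta\, U(A_k)$.
\end{theorem}

The case $k=1$, where $A_1$ is empty, is trivial. Since $n/k>1$, we have
\begin{equation}\label{E:Ak}
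A_k\subset\{2,\ldots,n-1\}\qquad\text{and}\qquad |A_k|=k-1 .
\end{equation}

\begin{definition}[partial closures]
For $\gamma\in B_{2k}$, let $\cl^k(\gamma)$ be the tangle obtained by closing the upper $k$ positions
with $k$ nested arcs above the braid.
For $\gamma\in B_{k+1}$, let $\cl_1(\gamma)$ be the tangle obtained by closing the lowest position
with an arc below the braid.
Both tangles have $k$ ends on each side. See Figure~\ref{F:moves}.
\end{definition}

Let $X\in B_{2k}$ be the positive braid in which the upper $k$ strands, kept parallel,
pass over the lower $k$ strands, also kept parallel. It has $k^2$ crossings.

\begin{lemma}\label{L:cl}
Let $k\ge2$ and $\alpha,\beta\in B_k$. Up to isotopy, the following hold.
\begin{enumerate}
\item[(i)] $\cl^k\bigl((1_k\otimes\alpha)X(1_k\otimes\beta)\bigr)=\beta\alpha\Delta_k^2$.
\item[(ii)] $\cl_1(E_{k+1}\,\alpha\, D_k)=\alpha U_k$ and $\cl_1(E_k\,\alpha\, D_{k+1})=U_k\alpha$.
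\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tangle $\cl^k(X)$ consists of $k$ parallel copies of a positive curl.
Straightening a positive curl in a flat band produces a positive full twist, so $\cl^k(X)=\Delta_k^2$.
In the given tangle the band carries $\beta$ and then $\alpha$,
and these can be slid along it to its left end.

(ii) We have $E_{k+1}=\sigma_1(1_1\otimes E_k)$ and $D_{k+1}=(1_1\otimes D_k)\sigma_1$. So~\eqref{E:shift} gives
\begin{align*}
E_{k+1}\,\alpha\, D_k&=(1_1\otimes\alpha D_k)\,\sigma_1\,(1_1\otimes E_k),\\
E_k\,\alpha\, D_{k+1}&=(1_1\otimes D_k)\,\sigma_1\,(1_1\otimes E_k\alpha).
\end{align*}
After the lowest position is closed, a Reidemeister~I move removes $\sigma_1$.
This leaves $\alpha D_kE_k$ and $D_kE_k\alpha$ respectively.
\end{proof}

\section{Axes of knot diagrams}

\begin{definition}[axis]
Let $\DD$ be an oriented knot diagram in $S^2$.
Let $C$ be a simple closed curve that is transverse to $\DD$ and misses its crossings,
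and let $*\in C\cap\DD$.
Travel once along $\DD$, starting at $*$.
The side of $C$ entered first is the \emph{descending side}, and the other is the \emph{ascending side}.
We call $(C,*)$ an \emph{axis} of $\DD$ if
\begin{enumerate}
\item[(i)] at each crossing on the descending side, the earlier passage is the overstrand;
\item[(ii)] at each crossing on the ascending side, the later passage is the overstrand.
\end{enumerate}
The \emph{weight} of the axis is the even number $|C\cap\DD|$.
\end{definition}

The next lemma is the petal algorithm of Adams et al.~\cite{ACD+15},
in the form given by Even-Zohar, Hass, Linial and Nowik~\cite[\S2]{EHLN18}.
The stem diagrams of~\cite{CGHS19} are closely related. We include the short proof.

\begin{lemma}\label{L:axis}
If a diagram $\DD$ of $K$ has an axis $(C,*)$ of weight $N\ge4$,
then $K$ has a petal diagram with $N-1$ loops.
\end{lemma}

\begin{proof}
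Remove a point of $C\setminus\DD$ from $S^2$, and choose positively oriented coordinates $(x,y)$
in which $C$ is the $y$-axis and the descending side is $x>0$.
Parametrize $\DD$ as $(x(t),y(t))$ for $0\le t\le1$, starting and ending at $*$.
Let $0=t_0<t_1<\cdots<t_N=1$ be the zeros of $x(t)$. Consider the closed curve
$$
\gamma(t)=\bigl(x(t),\,y(t),\,-t\,x(t)\bigr)\in\R^3 .
$$
At a crossing of $\DD$, the earlier passage is higher if $x>0$ and lower if $x<0$.
Hence $\gamma$ has diagram $\DD$ and represents $K$.

The projection of $\gamma$ to the $xz$-plane is $t\mapsto x(t)(1,-t)$.
It maps each interval $[t_{i-1},t_i]$ to a simple loop based at the origin,
and these $N$ loops lie in sectors with disjoint interiors.
For $0<i<N$ the curve crosses the origin along the line spanned by $(1,-t_i)$, at height $y(t_i)$.
These $N-1$ lines are distinct, and so are the heights.

At $*$ the projection has a corner, formed by the last loop and the first loop along the rays
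through $(-1,1)$ and $(1,0)$.
The open sector between these rays that contains the positive $z$-axis is disjoint from the projection.
Push $\gamma$ near $*$ slightly in the positive $z$-direction.
The corner moves into the empty sector, and the first and last loops merge.
We obtain a petal diagram with $N-1$ loops.
\end{proof}

The proof also gives the petal permutation, up to mirror image:
number the points of $C\cap\DD$ other than $*$ consecutively along $C$, and read the numbers along $\DD$.

\begin{definition}[block]
Let $(C,*)$ be an axis of $\DD$.
Let $R$ be a disc not containing $*$, identified with a rectangle by an orientation-preserving map.
Suppose that $C\cap R$ is the vertical middle line,
and that $\DD\cap R$ consists of $k$ horizontal segments directed from left to right.
Number the segments $1,\ldots,k$ from the bottom.
We call $R$ a \emph{block of width $k$} if it is of one of the following types.
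\begin{enumerate}
\item[(a)] The left half of $R$ is on the descending side,
and the segments are traversed in the order $1,2,\ldots,k$.
\item[(b)] The left half of $R$ is on the ascending side,
and the segments are traversed in the order $k,k-1,\ldots,1$.
\end{enumerate}
\end{definition}

\begin{definition}[cost]
Let $R$ be a block of width $k$ and let $\alpha$ be a pure $k$-braid.
We say that $\alpha$ can be \emph{inserted in $R$ at cost $c$}
if $\DD\cap R$ can be replaced by a tangle diagram isotopic to $\alpha$
so that $(C,*)$ remains an axis and its weight increases by $c$.
\end{definition}

Suppose that we replace each segment of $R$ by a string with the same endpoints,
and give the string the number of the segment.
The parts of $\DD$ outside $R$ are then traversed in the same order as before.
So the crossings outside $R$ still satisfy the axis conditions,
and, if $(C,*)$ remains an axis, blocks disjoint from $R$ remain blocks.
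For both types of block, the axis conditions inside $R$ read as follows.
\begin{enumerate}
\item[(C1)] Where two different strings cross to the left of $C$, the one with the smaller number is over.
\item[(C2)] Where two different strings cross to the right of $C$, the one with the larger number is over.
\item[(C3)] Where a string crosses itself, its earlier passage is over on the descending side,
and its later passage is over on the ascending side.
\end{enumerate}

\begin{figure}[ht]\footnotesize
\begin{tikzpicture}[scale=.42,thick,baseline=0pt]
\foreach \x in {0,2,9,11} {\Cr{\x}{4}\Fl{\x}{1,2,3,6}}
\foreach \x in {1,10} {\Cr{\x}{5}\Fl{\x}{1,2,3,4}}
\foreach \x in {3,8} {\Cr{\x}{3}\Fl{\x}{1,2,5,6}}
\foreach \x in {4,7} {\Cr{\x}{2}\Cr{\x}{4}\Fl{\x}{1,6}}
\Fl{5}{1,2,3,4,5,6}
\Cr{6}{1}\Cr{6}{3}\Cr{6}{5}
\foreach \m/\rad in {1/.5,2/1.5,3/2.5} {
 \draw (-2.5,\m) node[left]{$\m$} -- (0,\m);
 \draw[->] (12,\m)--(14.5,\m);
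 \draw (12,7-\m) arc (-90:90:\rad) -- (0,6+\m) arc (90:270:\rad);}
\draw[dashed] (5.5,0)--(5.5,10) node[above]{$C$};
\node at (6,-1.8) {$\cl^3\bigl((1_3\otimes\Delta_3)X(1_3\otimes\Delta_3)\bigr)=\Delta_3^4$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.42,thick,baseline=0pt]
\foreach \x in {0,5} {\Cr{\x}{1}\Fl{\x}{3,4}}
\foreach \x in {1,4} {\Cr{\x}{2}\Fl{\x}{1,4}}
\Cr{2}{3}\Fl{2}{1,2}
\Fl{3}{1,2,3,4}
\foreach \m in {1,2,3} {
 \draw (-1.2,\m+1) node[left]{$\m$} -- (0,\m+1);
 \draw[->] (6,\m+1)--(7.2,\m+1);}
\draw (6,1) arc (90:-90:.5) -- (0,0) arc (270:90:.5);
\draw[dashed] (3.5,-.8)--(3.5,5) node[above]{$C$};
\node at (3,-1.8) {$\cl_1(E_4D_3)=U_3$};
\end{tikzpicture}
\caption{The tangles of Propositions~\ref{P:curl} and~\ref{P:loop} in a block of width $3$ and type (a)}
\label{F:moves}
\end{figure}

The following proposition is the key to the upper bound.

\begin{proposition}\label{P:curl}
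Let $R$ be a block of width $k\ge2$, and let $j\ge0$.
Then $\Delta_k^{4j}$ can be inserted in $R$ at cost $2kj$.
\end{proposition}

\begin{proof}
We use induction on $j$, for all blocks at once. The case $j=0$ is trivial, so let $j\ge1$.

Call the strands of $X$, in the order of their initial positions, $u_1,\ldots,u_k,v_1,\ldots,v_k$.
Each $v_h$ crosses each $u_i$ once, with $v_h$ over, and there are no other crossings.
Factor $X=X_1X_2$ into permutation braids so that the order of the strands between the two factors,
from the bottom, is
$$
u_1,v_1,u_2,v_2,\ldots,u_k,v_k\ \text{ for type (a)},\qquad
v_1,u_1,v_2,u_2,\ldots,v_k,u_k\ \text{ for type (b)}.
$$
The crossing of $v_h$ and $u_i$ lies in $X_1$ if $h<i$ and in $X_2$ if $h>i$.
For $h=i$, it lies in $X_2$ for type (a) and in $X_1$ for type (b).

Replace $\DD\cap R$ by the tangle
$$
\cl^k\bigl((1_k\otimes\Delta_k)\,X_1\,X_2\,(1_k\otimes\Delta_k)\bigr),
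$$
placed so that $C$ passes between $X_1$ and $X_2$ and meets each closing arc once.
See Figure~\ref{F:moves}.
The string entering at position $i$ follows $u_i$ to position $k+i$
and then the right half twist to position $2k+1-i$.
It returns along the $i$th closing arc from the bottom, follows the left half twist to position $k+i$,
and leaves along $v_i$ at position $i$.
So it has the same endpoints as the $i$th segment, and it meets $C$ three times instead of once.

We check (C1)--(C3).
In a positive half twist, the strand that enters higher is the overstrand at each crossing.
String $i$ enters the left half twist at position $2k+1-i$, so smaller numbers are over there.
It enters the right half twist at position $k+i$, so larger numbers are over there.
For $h\ne i$, string $h$ passes over string $i$ at the crossing of $v_h$ and $u_i$,
which is to the left of $C$ if $h<i$ and to the right if $h>i$.
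This proves (C1) and (C2).
The only self-crossing of string $i$ is that of $v_i$ over $u_i$.
Here the later passage is over, and for both types the crossing is on the ascending side.
This proves (C3). Hence $(C,*)$ is still an axis, and its weight has increased by $2k$.

Now take a small rectangle $R'\subset R$ around the $k$ points where the closing arcs meet $C$,
and turn its coordinates by $180^\circ$.
In these coordinates the arcs run from left to right,
the $i$th arc from the bottom belongs to string $k+1-i$, and left and right are interchanged.
So $R'$ is a block of width $k$, of the type opposite to that of $R$.
By induction, $\Delta_k^{4(j-1)}$ can be inserted in $R'$ at cost $2k(j-1)$.
Slide these full twists along the closing arcs to the left half twist.
We see that the resulting tangle in $R$ is isotopic to
$$
\cl^k\bigl((1_k\otimes\Delta_k^{4j-3})\,X\,(1_k\otimes\Delta_k)\bigr),
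$$
which is $\Delta_k^{4j}$ by Lemma~\ref{L:cl}(i). The total cost is $2kj$.
\end{proof}

The next proposition is a version for blocks of the stabilization of Lee and Lee
\cite[Proposition 4.8]{LL23}, which goes back to~\cite{LJ21}.

\begin{proposition}\label{P:loop}
Let $R$ be a block of width $k$, and let $2\le k_1,\ldots,k_q\le k$.
Then $U_{k_1}\cdots U_{k_q}$ can be inserted in $R$ at cost $2q$.
\end{proposition}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial.
Since the $U_i$ commute, we may assume that $k_1$ is the largest index.
The lowest $k_1$ segments of $R$ form a block, so we may also assume that $k_1=k$.

Let $(\gamma_1,\gamma_2)=(E_{k+1},D_k)$ for type (a) and $(\gamma_1,\gamma_2)=(E_k,D_{k+1})$ for type (b).
In both cases $\gamma_1\gamma_2$ is the word $\sigma_1\cdots\sigma_{k-1}\sigma_k\sigma_{k-1}\cdots\sigma_1$.
Replace $\DD\cap R$ by $\cl_1(\gamma_1\gamma_2)$, placed so that $C$ passes between $\gamma_1$ and $\gamma_2$
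and meets the closing arc once. See Figure~\ref{F:moves}.

The strings $1,\ldots,k-1$ do not cross each other, and each meets $C$ once.
String $k$ first passes the crossing $\sigma_k$ as the overstrand,
and then goes down over the other strings to the right of $C$.
It returns along the closing arc, goes up under the other strings to the left of $C$,
and passes $\sigma_k$ again as the understrand.
So (C1) and (C2) hold.
Also (C3) holds, because for both types $\sigma_k$ is on the descending side.
String $k$ meets $C$ three times, so the weight has increased by $2$.

Between $\gamma_1$ and $\gamma_2$, the positions $1,\ldots,k$ are occupied by the strings $1,\ldots,k$
in this order. They form a block $R'$ of width $k$, of the same type as $R$.
By induction, $\alpha=U_{k_2}\cdots U_{k_q}$ can be inserted in $R'$ at cost $2(q-1)$.
The resulting tangle in $R$ is isotopic to $\cl_1(\gamma_1\alpha\gamma_2)$,
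which is $\alpha U_k=U_k\alpha$ by Lemma~\ref{L:cl}(ii).
\end{proof}

\section{Petal numbers of torus knots}

We begin with the diagrams to which the two insertions will be applied.
Closed braids of this shape were also used in~\cite{LL23,Nie23}; here we need to locate their blocks.
For $A\subset\{2,\ldots,n\}$, let $\DD_A$ be the closure of the braid diagram $D(A)E(A)\delta$.
It is a knot diagram, since $D(A)E(A)$ is a pure braid.
Let $I_1$ and $I_2$ be the vertical segments that cross all $n$ strands
just before $D(A)$ and just after $D(A)$, respectively.

\begin{lemma}\label{L:base}
\begin{enumerate}
\item[(i)] If $n\notin A$, then $\DD_A$ has an axis of weight $2n$ with a block of width $n$ around $I_1$.
\item[(ii)] If $A=\{2,\ldots,n\}$, then $\DD_A$ has an axis of weight $2n+2$
with disjoint blocks of width $n$ around $I_1$ and $I_2$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]\footnotesize
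\begin{tikzpicture}[scale=.42,thick,baseline=0pt]
\foreach \m in {1,2,3} {\draw[->] (0,\m)--(15.3,\m);}
\Bx{1.5}{4.5}{$D(A)$}\Bx{6.5}{9.5}{$E(A)$}\Bx{12.5}{14.3}{$\delta$}
\draw[dashed] (.6,0) rectangle (5.5,4);
\fill (5.5,3) circle (.2);
\node[below] at (.6,0) {$I_1$}; \node[below] at (5.5,0) {$I_2$};
\node at (7.6,-2) {(i) $n\notin A$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.42,thick,baseline=0pt]
\foreach \m in {1,2,3} {\draw[->] (0,\m)--(15.3,\m);}
\Bx{1.5}{4.5}{$D(A)$}\Bx{6.5}{9.5}{$E(A)$}\Bx{12.5}{14.3}{$\delta$}
\draw[dashed] (.6,0)--(.6,4.7)--(11.5,4.7)--(11.5,2.5)--(10.5,2.5)--(10.5,4)--(5.5,4)--(5.5,0)--cycle;
\fill (11.5,3) circle (.2);
\node[below] at (.6,0) {$I_1$}; \node[below] at (5.5,0) {$I_2$};
\node at (7.6,-2) {(ii) $A=\{2,\ldots,n\}$};
\end{tikzpicture}
\caption{The axes of Lemma~\ref{L:base}. The dot is the base point $*$; the closing arcs are not drawn.}
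\label{F:base}
\end{figure}

\begin{proof}
Let $C_0$ be the boundary of a rectangle that encloses $D(A)$ and has $I_1$ and $I_2$ as its vertical sides.
It meets $\DD_A$ in $2n$ points.
Label the strands of $D(A)E(A)\delta$ by their positions at $I_1$.
Along the knot, strand $i$ is followed by strand $i+1$, and strand $n$ by strand $1$.
Strand $n$ is the overstrand at every crossing of $\delta$.

In case (i), let $C=C_0$, and let $*$ be the point where strand $n$ meets $I_2$.
Strand $n$ has no crossings in $D(A)E(A)$, because $n\notin A$.

In case (ii), note that strand $n$ is in the top position between $E(A)$ and $\delta$.
Push a thin finger out of the top side of $C_0$, pass it above $E(A)$, and let its tip cross strand $n$ there.
The resulting curve $C$ has two more intersections with $\DD_A$.
Let $*$ be the one at which strand $n$ leaves the finger. See Figure~\ref{F:base}.

In both cases the knot leaves the inside of $C$ at $*$.
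So the outside, which contains the crossings of $E(A)\delta$, is the descending side,
and the inside, which contains those of $D(A)$, is the ascending side.
Starting from $*$, the knot first passes over all crossings of $\delta$.
After that it visits the strands of $D(A)E(A)$ in the order $1,2,\ldots,n$, ending at $*$.
By Lemma~\ref{L:layers}, the later passage is over in $D(A)$ and the earlier passage is over in $E(A)$.
Hence $(C,*)$ is an axis.

At $I_1$ the descending side is on the left, and the positions are visited in the order $1,\ldots,n$.
This gives a block of type (a).
In case (ii) we have $D(A)=\Delta$, so the positions at $I_2$ are visited in the order $n,\ldots,1$.
The ascending side is on the left of $I_2$, so this gives a block of type (b).
\end{proof}

\begin{theorem}\label{T:upper}
Let $n\ge2$ and $j\ge0$.
\begin{enumerate}
\item[(i)] If $K$ is the closure of the $n$-braid $\Delta^{4j}\delta\,U(A)$
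with $A\subset\{2,\ldots,n-1\}$, then
$$p(K)\le 2n(j+1)-1.$$
\item[(ii)] If $K$ is the closure of the $n$-braid $\Delta^{4j+2}\delta\,U_{k_1}\cdots U_{k_q}$
with $q\ge0$ and $2\le k_1,\ldots,k_q\le n$, then
$$p(K)\le 2n(j+1)+2q+1.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take the axis of Lemma~\ref{L:base}(i), and insert $\Delta^{4j}$ at $I_1$ by Proposition~\ref{P:curl}.
We get a diagram of the closure of $\Delta^{4j}U(A)\delta$, which is $K$,
with an axis of weight $2n+2nj$. Now apply Lemma~\ref{L:axis}.

(ii) Take the axis of Lemma~\ref{L:base}(ii), for which $D(A)=E(A)=\Delta$.
Insert $U_{k_1}\cdots U_{k_q}$ at $I_1$ by Proposition~\ref{P:loop},
and $\Delta^{4j}$ at $I_2$ by Proposition~\ref{P:curl}.
We get a diagram of the closure of $U_{k_1}\cdots U_{k_q}\,\Delta\,\Delta^{4j}\,\Delta\,\delta$, which is $K$,
with an axis of weight $2n+2+2q+2nj$. Again apply Lemma~\ref{L:axis}.
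\end{proof}

The case $j=0$ of part (ii) is \cite[Corollary 4.10]{LL23}.

From now on we write $s=2nj+r$ with $j\ge0$ and $0<r<2n$.
Since $n$ and $s$ are relatively prime, so are $n$ and $r$; in particular $r\ne n$.

\begin{proposition}\label{P:lower}
$p(T_{n,s})\ge n+s-1+|r-n|$.
\end{proposition}

\begin{proof}
Let $p=p(T_{n,s})$, and let $L$ and $L'$ be given by Proposition~\ref{P:leg} for $K=T_{n,s}$.
By Theorem~\ref{T:EH}(i),
\begin{equation}\label{E:pos}
-\tb(L)\ge n+s-ns+|\rot(L)|.
\end{equation}
By Theorem~\ref{T:EH}(ii), there are integers $b\ge0$ and $k$ such that
$$
-\tb(L')=ns+b\qquad\text{and}\qquad |\rot(L')|\ge|s-n-2nk|-b .
$$
The integer $s-n-2nk$ is congruent to $r-n$ modulo $2n$, and $|r-n|<n$.
So $|s-n-2nk|\ge|r-n|$, and therefore
\begin{equation}\label{E:neg}
-\tb(L')\ge ns+|r-n|-|\rot(L')|.
\end{equation}
Adding \eqref{E:pos} and \eqref{E:neg} and using both identities of Proposition~\ref{P:leg}, we obtain
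\[
p\ge n+s+|r-n|+|\rot(L)|-|\rot(L')|\ge n+s+|r-n|-1.\qedhere
\]
\end{proof}

\begin{corollary}[Theorem A]\label{C:A}
$p(T_{n,s})=2nj+2\max\{n,r\}-1=n+s-1+|r-n|$.
\end{corollary}

\begin{proof}
The two expressions agree because $2\max\{n,r\}=n+r+|r-n|$.
By Proposition~\ref{P:lower}, only the upper bound remains.

Suppose that $r<n$.
By Theorem~\ref{T:LL}, the braid $\delta^s=\Delta^{4j}\delta^r$ is conjugate to $\Delta^{4j}\delta\,U(A_r)$.
By~\eqref{E:Ak}, Theorem~\ref{T:upper}(i) applies and gives $p(T_{n,s})\le 2nj+2n-1$.

Suppose that $r>n$, and put $k=r-n$.
Then $\delta^s=\Delta^{4j+2}\delta^k$ is conjugate to $\Delta^{4j+2}\delta\,U(A_k)$, and $|A_k|=k-1$.
Theorem~\ref{T:upper}(ii) gives
\[
p(T_{n,s})\le 2n(j+1)+2(k-1)+1=2nj+2r-1.\qedhere
\]
\end{proof}

\begin{corollary}[Theorem B]\label{C:B}
Equality holds in $(*)$ if and only if $n=2$ or $s\le 2n+1$.
Moreover $0\le p(T_{n,s})-(n+s)\le n-2$,
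and $p(T_{n,s})=n+s$ if and only if $s\equiv n\pm1\bmod 2n$.
\end{corollary}

\begin{proof}
If $r<n$, then $\lfloor s/n\rfloor=2j$ and $j\ge1$. If $r>n$, then $\lfloor s/n\rfloor=2j+1$.
So Corollary~\ref{C:A} gives
$$
2s-2\left\lfloor\frac sn\right\rfloor+1-p(T_{n,s})=
\begin{cases}
2(n-2)(j-1)+2(r-1)&\text{if } r<n,\\
2(n-2)j&\text{if } r>n.
\end{cases}
$$
For $n=2$ this is always zero.
For $n\ge3$ it is zero exactly when $j=0$ or $(j,r)=(1,1)$, that is, when $s\le 2n+1$.
The remaining statements follow from $p(T_{n,s})-(n+s)=|r-n|-1$ and $1\le|r-n|\le n-1$.
\end{proof}

The proofs above produce a minimal petal permutation for each torus knot.
We finish with the first three cases in which $(*)$ is strict for $n=3$.

\begin{example}
We number the points of the axis going up $I_1$ and then down $I_2$, skipping $*$.
All permutations are given up to mirror image.

For $T_{3,8}$ we have $j=1$, $r=2$ and $A_2=\{2\}$.
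The axis of Lemma~\ref{L:base}(i) gives the trefoil permutation
$(\underline1,4,\underline2,5,\underline3)$, where the block at $I_1$ is underlined.
Inserting $\Delta^4$ replaces each underlined entry $i$ by $(2i-1,\,6+i,\,2i)$
and raises the other entries by $6$. Thus $p(T_{3,8})=11$ is realized by
$$
(\underline{1,7,2},\,10,\,\underline{3,8,4},\,11,\,\underline{5,9,6}).
$$

For $T_{3,10}$ we have $j=1$ and $r=4$.
The axis of Lemma~\ref{L:base}(ii) gives the permutation
$(1,\underline5,2,\underline6,3,\underline7,4)$ of $T_{3,4}$, where the block at $I_2$ is underlined.
Inserting $\Delta^4$ there, we find that $p(T_{3,10})=13$ is realized by
$$
(1,\,\underline{8,5,9},\,2,\,\underline{10,6,11},\,3,\,\underline{12,7,13},\,4).
$$

For $T_{3,11}$ we have $j=1$ and $r=5$, so we also insert $U(A_2)=U_2$ at $I_1$.
Thus $p(T_{3,11})=15$ is realized by
$$
(2,\,10,7,11,\,\underline{3,1,4},\,12,8,13,\,5,\,14,9,15,\,6).
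$$
\end{example}

\end{document}
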